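# Feynman Integrands for Stable Hamiltonians and Interacting Quantum Fields

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

White noise analysis replaces the nonexistent measure $e^{iS}\mathcal Dx$ by a distribution, the *Feynman integrand* [HS83]. One such distribution integrates a whole algebra of entire functionals of the path.

Its existence has been established class by class: for quadratic potentials [FPS91], measures on the line [KaS92], Fourier and Laplace transforms of measures [W95, KSW98], combinations of such potentials [FOS05], and analytic potentials of Doss type [GSV08]. The polynomials in the last class have degree $4n+2$. To our knowledge these constructions cover neither the quartic oscillator nor an interacting relativistic field.

*Aim of the present work.* Start from a Euclidean path measure and dilate time by $z>0$. Formally the Feynman integrand is the value of this family at $z=i$. Westerkamp [W95, §6.2] discusses the continuation of the propagator to $\operatorname{Re}z>0$ and leaves the passage to the boundary open. We carry out this passage for the integrand, with no smoothness or decay of the interaction. For this the Schwartz space $\mathcal S$ is replaced by a nuclear space $\mathcal N$ of Gevrey type, and we prove that in general it has to be.

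*Central results.* Let $(\mathcal N)^{-\beta}$, $0\le\beta\le1$, be the usual scale of distribution spaces, in which $\beta=0$ gives the Hida distributions.

- Every stationary reflection positive measure whose Laplace transform obeys an extensive bound has a Feynman integrand (Theorem 14). For $P(\varphi)_2$ in infinite volume at any coupling, and for weakly coupled $\varphi^4_3$, it is a Hida distribution over a suitable $\mathcal N$ (Corollary 15). The $P(\varphi)_2$ integrand is Poincaré invariant and satisfies the nonlinear field equation (Theorem 16).
- Every semibounded Schrödinger operator, in any dimension, has a Feynman integrand in $(\mathcal N)^{-\beta}$ over the Gevrey class of index $s$, whenever $1<s\le1+\beta$ (Theorem 8).
- The condition $s\le 1+\beta$ is sharp. Over $\mathcal S$ the integrand may fail to exist even for $\beta=1$ (Theorem 9).
- For elliptic polynomial potentials, in particular $x^4$, the integrand is a Hida distribution over $\mathcal S$ itself (Theorem 11).

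In quantum mechanics we use initial and final states instead of fixed endpoints, as in [GSV08]. Already for the quartic oscillator the propagator kernel is nowhere $C^1$ [Yaj96].

*Earlier work.* Analytic continuation as a route to Feynman integrals goes back to [C60, Ne64, D80]. Quartic potentials are treated by oscillatory integrals in [AM05].

Closest to our field theoretic result are [EEF76, EE79], where time-ordered $n$-point functions are constructed for each fixed $n$. The complex dilation of all times, and the exchange of derivatives in $z$ for derivatives of the test function, belong to that circle of ideas. What we add is a bound on the growth in $n$ strong enough to sum these functions to one distribution.

We also use multiple reflection bounds [GJ87] and Nelson's commutator technique [Ne59]. Test functions of Gevrey type appear in field theory in [J67].

## 2 Preliminaries

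### 2.1 Distributions and their moments

Let $\mathcal N\subset L^2\subset\mathcal N'$ be a nuclear triple with its Gaussian measure. We write $C,c$ for positive constants and $|\cdot|_*$ for a continuous norm on $\mathcal N_{\mathbb C}$; these may change from line to line.

The space $(\mathcal N)^{-\beta}$ is an inductive limit of Hilbert spaces, each compactly embedded in a later one. The $T$-transform is $T\Phi(\xi)=\langle\!\langle\Phi,e^{i\langle\cdot,\xi\rangle}\rangle\!\rangle$.

**Theorem 1** ([KoS93, KLPSW96, KLS96]; see [W95, §3.6]). *For $\beta<1$, $T$ is a bijection from $(\mathcal N)^{-\beta}$ onto the entire functions on $\mathcal N_{\mathbb C}$ with a bound $|F(\xi)|\le C\exp|\xi|_*^{2/(1-\beta)}$. For $\beta=1$ it is a bijection onto the germs of holomorphic functions with $|F|\le C$ on a ball $|\xi|_*<1$. Functions obeying the same bound correspond to a bounded subset of one of the Hilbert spaces.*

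The references use the $S$-transform, which differs from $T$ by $\xi\mapsto i\xi$ and a Gaussian factor.

**Lemma 2.** *Let $M_n$, $n\geq0$, be symmetric $n$-linear forms on $\mathcal N_{\mathbb C}$ with*
$$|M_n(f_1,\dots,f_n)|\le C^{n+1}\,n!^{(1+\beta)/2}\prod_j|f_j|_* .\tag{1}$$
*Then they are the moments $\langle\!\langle\Phi,\prod_j\langle\cdot,f_j\rangle\rangle\!\rangle$ of a unique $\Phi\in(\mathcal N)^{-\beta}$. For families obeying (1) uniformly, convergence, continuity or holomorphy of all moments implies the same property of $\Phi$ in one of the Hilbert spaces.*

**Proof.** Apply Theorem 1 to $\sum_n i^nM_n(\xi,\dots,\xi)/n!$. The resulting distributions are bounded in one Hilbert space, hence relatively compact in a later one. There the moments form a separating family of continuous functionals. $\square$

### 2.2 Triples of Gevrey type

Let $\mathcal S$ be the Schwartz space of vector valued functions of the time $t$, or of $(t,x)\in\mathbb R^{1+d}$. Let $\mathcal S_0$ be either $\mathcal S$ or its subspace of functions supported in a compact time interval $J$. We always take $\mathcal N$ continuously embedded in $\mathcal S_0$. Put
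$$D_kf=(-1)^k\partial_t^k(t^kf),\qquad\text{so that}\quad D_{k+1}=(D_1-k)D_k .$$

**Definition 3.** Let $s\ge1$. The space $\mathcal N$ has *index* $s$ if every continuous norm $\|\cdot\|_{\mathcal S}$ on $\mathcal S$ admits a bound $\|D_kf\|_{\mathcal S}\le C^kk!^s|f|_*$ for all $k\geq 0$ and $f\in\mathcal N$. For a self-adjoint operator $B$, let $G_s(B)$ be the set of vectors with $\|B^k\psi\|\le C^{k+1}k!^s$ for some $C$ and all $k$.

The set $G_s(B)$ contains all vectors of bounded spectral support, so it is dense. Since $\partial_t^kt^k=\sum_l\binom kl\frac{k!}{l!}t^l\partial_t^l$, a bound $\|t^l\partial_t^lf\|_{\mathcal S}\le C^ll!^s|f|_*$ suffices for index $s$. This verifies the first two examples.

**Example 1.** For $s>1$ let $\mathcal N_s$ consist of the smooth functions $\mathbb R\to\mathbb R^d$ supported in $J$ with $\sup_{k,t}a^k|f^{(k)}(t)|/k!^s<\infty$ for all $a>0$. It is a nuclear Fréchet space [Kom73], dense in $L^2(J)$, on which differentiation is continuous. It has index $s$.

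**Example 2.** For $1<\sigma<s$ take the Gelfand–Shilov space on $\mathbb R^{1+d}$ with the norms
$$\sup_{\alpha,\alpha',y}\frac{a^{|\alpha|+|\alpha'|}\,|y^\alpha\partial^{\alpha'}f(y)|}{\alpha!^{\,s-\sigma}\,\alpha'!^{\,\sigma}},\qquad a>0 .$$
It is nuclear [DNV19, Th. 1.1], Poincaré invariant, and contains nonzero functions supported in any ball. It has index $s$.

**Example 3.** The Hermite series $\sum c_\alpha h_\alpha$ with $\sum|c_\alpha|e^{a|\alpha|}<\infty$ for all $a$ form a nuclear space of index $1$. Indeed $D_k$ is a combination of products of $2k$ ladder operators, so
$$\|D_kh_\alpha\|_{\mathcal S}\le C^{k+1}(|\alpha|+2k+1)^{k+C}\le C^{k+1}k!\,e^{|\alpha|}.$$

## 3 Complex scaling of time

Fix $1<q<\infty$ and put $\gamma=1-1/q$. Let $B$ be a self-adjoint operator on a Hilbert space. We consider a function $Z(z,f;\psi)$ of $\operatorname{Re}z>0$, of $f\in\mathcal S_{0,\mathbb C}$ and of a vector $\psi$. It is assumed linear in $\psi$, and holomorphic in $(z,f)$ when $f$ ranges over a finite dimensional subspace. Its moments are
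$$M_n(z;f_1,\dots,f_n;\psi)=\partial_{\lambda_1}\cdots\partial_{\lambda_n}Z\Big(z,\sum_j\lambda_jf_j;\psi\Big)\Big|_{\lambda=0}.$$

**Assumption 1.** For some continuous norm on $\mathcal S$,
$$|Z(z,f;\psi)|\le\|\psi\|\exp\big(\|f\|_{\mathcal S}+(\operatorname{Re}z)^{1-q}\|f\|_{\mathcal S}^q\big).$$

**Assumption 2.** For $\psi$ in the domain of $B$,
$$z\partial_zM_n(z;f_1,\dots,f_n;\psi)=\sum_jM_n(z;\dots,D_1f_j,\dots;\psi)+zM_n(z;f_1,\dots,f_n;B\psi).$$

The bound in Assumption 1 blows up on the imaginary axis. Assumption 2 says that a change of $z$ is a dilation of time, and this compensates the blow-up.

**Proposition 4.** *Each $M_n$ extends continuously to $\operatorname{Re}z\ge0$, $z\ne0$, as a continuous $n$-linear form on $\mathcal S_0$, for every $\psi\in G_s(B)$. If $\mathcal N$ has index $s$ and $r>0$, then for $|z|\ge r$ and all $n,l\ge0$*
$$|\partial_z^lM_n(z;f_1,\dots,f_n;\psi)|\le C^{n+l+1}\,l!^s\,n!^{\gamma s}\prod_j|f_j|_* .\tag{2}$$
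*Here $C$ and $|\cdot|_*$ depend only on $q,\|\cdot\|_{\mathcal S},\mathcal N,s,r,B,\psi$.*

**Proof.** Let $\varepsilon=\min(1,\operatorname{Re}z)$, $\|f_j\|_{\mathcal S}=1$ and $\rho=n^{1-\gamma}\varepsilon^\gamma$. On the polydisc $|\lambda_j|\le\rho/n$ the exponent in Assumption 1 is at most $\rho+\varepsilon^{1-q}\rho^q\le2n$. Cauchy's inequality gives, for general $f_j$,
$$|M_n(z;f_1,\dots,f_n;\psi)|\le e^{2n}(n/\varepsilon)^{\gamma n}\|\psi\|\prod_j\|f_j\|_{\mathcal S}.\tag{3}$$

Assumption 2 and the recursion for $D_k$ yield, by induction on $k$,
$$\partial_z^kM_n=\sum_{k_0+\dots+k_n=k}\frac{k!}{k_0!\cdots k_n!}\,z^{k_0-k}\,M_n(z;D_{k_1}f_1,\dots,D_{k_n}f_n;B^{k_0}\psi).\tag{4}$$
There are at most $2^{n+k}$ terms, and $k!\prod_jk_j!^{s-1}\le k!^s$. Hence for $f_j\in\mathcal N_{\mathbb C}$ and $|z|\ge r$
$$|\partial_z^kM_n|\le C^{n+k+1}k!^s(n/\varepsilon)^{\gamma n}\prod_j|f_j|_* .\tag{5}$$
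The essential point is that the power of $\varepsilon$ does not depend on $k$.

Now take $k=\lceil\gamma n\rceil+1$ and expand $g=\partial_z^lM_n$ around $z+1$:
$$g(z)=\sum_{j<k}\frac{(-1)^j}{j!}g^{(j)}(z+1)+\frac{(-1)^k}{(k-1)!}\int_0^1x^{k-1}g^{(k)}(z+x)\,dx .$$
At the point $z+x$ we have $\varepsilon\ge x$ and $|z+x|\ge r$, so $x^{k-1}$ cancels $\varepsilon^{-\gamma n}$. Using (5) and $(j+l)!\le2^{j+l}j!\,l!$ we obtain
$$|g(z)|\le C^{n+l+1}\,l!^s\,k!^{s-1}n^{\gamma n}\prod_j|f_j|_* .$$
Both $k!$ and $n^{\gamma n}$ are at most $C^{n+1}n!^\gamma$, which proves (2).

For $f_j\in\mathcal S_0$, the same expansion together with (3) and (4) bounds $M_n$ and $\partial_zM_n$ by finitely many of the norms $\|D_kf_j\|_{\mathcal S}$, uniformly for $|z|\ge r$. This gives the continuous extension. $\square$

**Theorem 5.** *Let $\mathcal N$ have index $s$, let $\psi\in G_s(B)$, and let $0\le\beta\le1$ satisfy $2\gamma s\le1+\beta$.*

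1. *The $M_n(z)$ are the moments of distributions $\Phi_z\in(\mathcal N)^{-\beta}$, continuous on $\operatorname{Re}z\ge0$, $z\neq0$. For $\operatorname{Re}z>0$ the family is holomorphic and $T\Phi_z(\xi)=Z(z,i\xi;\psi)$.*
2. *The following series converges absolutely:*
$$\Phi_i=\sum_{k=0}^\infty\frac{(i\pi/2)^k}{k!}\,(z\partial_z)^k\Phi_z\big|_{z=1}.\tag{6}$$
3. *Suppose a sequence $Z_R$ satisfies the assumptions with the same data, and its moments converge to those of $Z$ for $z>0$. Then $\Phi^R_i\to\Phi_i$.*

**Proof.** Part 1 follows from (2) and Lemma 2.

For part 2, the Hilbert space valued function $w\mapsto\Phi_{e^w}$ is continuous on $|w|\le\pi/2$ and holomorphic inside. By (2) its second derivative is bounded. Its Taylor coefficients are therefore $O(k^{-2}(2/\pi)^k)$, and we may put $w=i\pi/2$.

In part 3 the moments converge for $\operatorname{Re}z>0$ by Vitali's theorem. They converge at $z=i$ by the equicontinuity contained in (2). Now apply Lemma 2. $\square$

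## 4 The Feynman integrand for Schrödinger operators

### 4.1 Construction

Let $O\subset\mathbb R^d$ be open, let $V\in L^1_{\rm loc}(O)$ and $a\in L^2_{\rm loc}(O)^d$ be real, and put $p=-i\nabla-a$. We assume only that the form $\frac12\|pu\|^2+(u,Vu)$ on $C_c^\infty(O)$ is bounded below and closable. Let $H$ be the associated operator and $Q$ its form domain. Adding a constant, we take $H\ge0$.

We consider symmetric forms $A_1,\dots,A_d$ on $Q$ such that $A(h)=\sum h_jA_j$ satisfies
$$|(u,A(h)u)|\le c|h|\,(u,(H+1)u)^\gamma,\qquad\|u\|=1,\ h\in\mathbb C^d.\tag{7}$$
By Young's inequality, for every $\varepsilon>0$,
$$|(u,A(h)u)|\le\varepsilon(u,Hu)+\big(c|h|+\varepsilon^{1-q}(c|h|)^q\big)\|u\|^2.\tag{8}$$

Two choices matter.

- The velocity $A=p$ always satisfies (7) with $\gamma=\frac12$. This follows by optimizing over $|h|$ in $H-h\cdot p+\frac12h^2=e^{ihx}He^{-ihx}\ge0$, $h\in\mathbb R^d$.
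- If $H\ge c|x|^\kappa-C$ with $\kappa>2$, the position $A=x$ satisfies (7) with $\gamma=1/\kappa$, by Hölder's inequality.

Let $J=[t_0,0]$. Let $\Pi_R$ be the spectral projection of $H$ onto $[0,R]$, and put $A_R=\Pi_RA\Pi_R$.

**Lemma 6.** *Let $\psi\in Q$ and let $f:J\to\mathbb C^d$ be smooth. Suppose that* (a) *$\operatorname{Re}z>0$, or* (b) *$z=i$ and $f=i\xi$ with $\xi$ real. Then*
$$\dot u=-zHu+A(f(t))u,\qquad u(t_0)=\psi,$$
*has a unique solution with $u\in L^2(J;Q)$ and $\dot u\in L^2(J;Q')$. If $u_R$ solves this problem with $A_R$ and $\Pi_R\psi$, then $u_R(t)\to u(t)$ weakly for every $t$. In case* (a)
$$\|u_R(0)\|\le\|\psi\|\exp\int_J\big(c|f|+(\operatorname{Re}z)^{1-q}(c|f|)^q\big)\,dt.\tag{9}$$
*In case* (b) *$\|u(t)\|=\|\psi\|$, and $u(t)$ is bounded in $Q$, uniformly for $\xi$ bounded in $C^1$.*

**Proof.** This is the Galerkin method of [LM72]. The truncated equation has bounded coefficients on the range of $\Pi_R$, and
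$$\tfrac12\partial_t\|u_R\|^2=-\operatorname{Re}z\,(u_R,Hu_R)+\operatorname{Re}(u_R,A(f)u_R).$$
In case (a), inequality (8) with $\varepsilon=\operatorname{Re}z$ gives (9). With $\varepsilon=\frac12\operatorname{Re}z$ it bounds $u_R$ in $L^2(J;Q)$.

In case (b) the norm is conserved. By (8), $e=(u_R,(H-A(\xi)+C)u_R)$ dominates $\frac12(u_R,(H+1)u_R)$. Also $\dot e=-(u_R,A(\dot\xi)u_R)\le Ce$. So $u_R(t)$ is bounded in $Q$.

In both cases $\dot u_R$ is bounded in $L^2(J;Q')$. Testing against vectors of bounded energy shows that every weak limit point solves the equation. The solution class embeds continuously in $C(J;L^2)$, and the above energy identity holds in it. Gronwall's lemma gives uniqueness, and hence convergence of the whole family. $\square$

We write $U^A(z,f)\psi=u(0)$. Adding $\xi\cdot\dot x$ to the Lagrangian changes $H$ into $H-\xi\cdot p+\frac12\xi^2$. This determines the $T$-transform of the integrand.

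**Definition 7.** The *Feynman integrand* of $H$ between the states $\psi,\chi$ exists in $(\mathcal N)^{-\beta}$ if this space contains an element $\mathrm I$ with
$$T\mathrm I(\xi)=e^{-\frac i2\langle\xi,\xi\rangle}\big(\chi,U^p(i,i\xi)\psi\big)\tag{10}$$
for all real $\xi\in\mathcal N$. For $\beta=1$ this is required only near zero.

If $H\ge c|x|^\kappa-C$ with $\kappa>2$, then for real $\xi$, in both cases of Lemma 6,
$$e^{-\frac z2\int_J\xi^2}\,U^p(z,z\xi)=e^{i\xi(0)x}\,U^x(z,-i\dot\xi)\,e^{-i\xi(t_0)x}.\tag{11}$$
Indeed, let $u$ solve $\dot u=-ze^{i\xi x}He^{-i\xi x}u$. Testing against $C_c^\infty(O)$ shows that $v=e^{-i\xi x}u$ solves $\dot v=-zHv-i\dot\xi x\,v$, and uniqueness applies.

Thus (10) is the familiar amplitude for the potential $V+\dot\xi x$. It is the $T$-transform found in [W95, §§5.1, 7.2], and this amplitude serves as the definition in [GSV08, §5].

**Theorem 8.** *Let $H$ be as above, $0\le\beta\le1$, $\psi\in G_s(H)$ and $\chi\in L^2(O)$.*

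1. *If $1<s\le1+\beta$, the Feynman integrand exists in $(\mathcal N_s)^{-\beta}$.*
2. *If $H\ge c|x|^\kappa-C$ with $\kappa>2$, the same holds for $1<s\le(1+\beta)\kappa/2$. In particular $\mathrm I$ is a Hida distribution for $s\le\kappa/2$.*

*In both cases $\mathrm I$ is the limit, as $z\to i$, of the holomorphic family given for $\operatorname{Re}z>0$ by $T\mathrm I_z(\xi)=e^{-\frac z2\langle\xi,\xi\rangle}(\chi,U^p(z,z\xi)\psi)$.*

**Proof.** Let $\|\chi\|=1$, let $A$ satisfy (7), and put $Z_R(z,f;\psi)=(\chi,u_R(0))$. This function is entire in $z$ and $f$. By (9) it satisfies Assumption 1 with $\|f\|_{\mathcal S}=c(\|f\|_{L^1}+\|f\|_{L^q})$. Its $n$-th moment is the sum, over the permutations of the $f_j$, of
$$\int\limits_{t_0<\tau_1<\dots<\tau_n<0}\!\!\big(\chi,\,e^{z\tau_nH}A_R(f_n(\tau_n))\,e^{-z(\tau_n-\tau_{n-1})H}\cdots A_R(f_1(\tau_1))\,e^{-z(\tau_1-t_0)H}\Pi_R\psi\big)\,d^n\tau .$$

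The exponentials depend only on the products $z\tau_j$ and $zt_0$. So $z\partial_z$ acts on them as $\sum\tau_j\partial_{\tau_j}+t_0\partial_{t_0}$. The last term replaces $\psi$ by $zt_0H\psi$. We integrate the other terms by parts. No boundary terms arise, because $\sum\tau_j\partial_{\tau_j}$ is tangent to the faces $\tau_j=\tau_{j+1}$ and the $f_j$ vanish at the ends of $J$. This proves Assumption 2 with $B=t_0H$.

Both assumptions pass to the locally bounded limit $Z=(\chi,U^A(z,f)\psi)$. If $2\gamma s\le1+\beta$, Theorem 5 provides $\Phi_z$, and $\Phi_i^R\to\Phi_i$ with (1) uniform in $R$. Since $Z_R$ is entire, $T\Phi^R_i(\xi)=Z_R(i,i\xi;\psi)$. Lemma 6(b) then shows
$$T\Phi_i(\xi)=(\chi,U^A(i,i\xi)\psi)$$
for real $\xi$, small if $\beta=1$.

For part 1 take $A=p$ and $T\mathrm I_z(\xi)=e^{-\frac z2\langle\xi,\xi\rangle}T\Phi_z(-iz\xi)$. The Gaussian factor preserves the bounds of Theorem 1. For part 2 take $A=x$ and $T\mathrm I_z(\xi)=T\Phi_z(-\dot\xi)$, and use (11). $\square$

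**Note.** For $z>0$, wherever the Feynman–Kac formula applies, $\mathrm I_z$ is the Wiener integral over the paths $x+\sqrt z\,B(t)$ with weight $\exp(-z\int V)$. So $\mathrm I$ is the boundary value of ordinary path integrals.

### 4.2 An example: the oscillator on the half-line

Let $H=\frac12(p^2+x^2-3)$ on $O=(0,\infty)$, with $a=0$. We take $J=[-6\pi,0]$; other lengths are covered by changing the frequency. The eigenfunctions are $e_k=\sqrt2\,h_{2k+1}$, and $He_k=2k\,e_k$.

**Theorem 9.** *Let $\chi=\psi=e_0$ and $0\le\beta\le1$. If $s>1+\beta$, the Feynman integrand does not exist in $(\mathcal N_s)^{-\beta}$. It does not exist in $(\mathcal S)^{-1}$ either.*

**Proof.** The second claim follows from the first by restricting the $T$-transform to $\mathcal N_3$. To prove the first, we excite the level $k$, apply a slowly varying source, and return to the ground state.

**1) Matrix elements.** For $j\neq k$ put $\omega=2(j-k)$, $d_{jk}=(e_j,e_k')$, $x_{jk}=(e_j,xe_k)$ and $c_k=e_k'(0)$. From $[H,x]=-\partial_x$ we get $\omega x_{jk}=-d_{jk}$. Differentiating the eigenvalue equation of $e_k$ and integrating against $e_j$ gives $\omega d_{jk}+x_{jk}=\frac12c_jc_k$. Hence
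$$p_{jk}:=(e_j,pe_k)=-\frac{i\,\omega\,c_jc_k}{2(\omega^2-1)} .$$
The values of the Hermite functions at zero give $c_k^2=4\pi^{-1/2}(2k+1)4^{-k}\binom{2k}k\asymp k^{1/2}$. So $|p_{k0}|\asymp k^{-3/4}$ and $|p_{k+1,k}|\asymp k^{1/2}$.

**2) Three sources.** Split $J$ into consecutive intervals $J_1,J_2,J_3$ of length $2\pi$. For real $f$ supported in $J_j$ let $S_j(f)$ be the evolution $U^p(i,if)$ across $J_j$. Then $S_j(0)=1$. For $v\in Q$ we have, weakly,
$$\partial_\lambda S_j(\lambda f)v\big|_{\lambda=0}=i\int f(t)\,e^{itH}p\,e^{-itH}v\,dt.\tag{12}$$
This follows from Duhamel's formula, since the solutions stay bounded in $Q$ and $p:Q\to L^2$ is bounded.

Choose real $b_j\in\mathcal N_s$, supported in $J_j$, with $\int b_je^{2ilt}dt=\delta_{l0}$ for $l\in\mathbb Z$. Translates of $\pi^{-1}1_{[0,\pi]}$, convolved with a Gevrey bump, will do. For $k\ge1$ put
$$f_1=b_1e^{-2ikt},\qquad g=b_2\cos2t,\qquad f_3=b_3e^{2i(k+1)t}.$$
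Leibniz's rule and $y^l/l!^s\le\exp(sy^{1/s})$ give $|f_1|_*,|f_3|_*\le\exp(Ck^{1/s})$.

Suppose $\mathrm I$ exists, and let $Y(\xi)=e^{\frac i2\langle\xi,\xi\rangle}T\mathrm I(\xi)$. For real sources supported in the three intervals, $Y=(e_0,S_3S_2S_1e_0)$. Applying (12) to the real and imaginary parts of $f_1$ and $f_3$, we find for real $\lambda$ (small if $\beta=1$)
$$\mathrm d^2Y(\lambda g)(f_1,f_3)=-p_{0,k+1}\,p_{k0}\,F_k(\lambda),\qquad F_k(\lambda)=(e_{k+1},S_2(\lambda g)e_k).\tag{13}$$
Moreover $|F_k(\lambda)|\le1$ for these $\lambda$, and (12) gives $F_k'(0)=\frac i2p_{k+1,k}$.

**3) Comparison.** Formula (13) extends $F_k$ holomorphically. By Theorem 1 and Cauchy's inequality, $|F_k|\le e^L$ on the disc $|\lambda|\le r$, where
$$L=Ck^{1/s}\ge2,\qquad r=c\,k^{(1-\beta)/(2s)}.$$
The two-constants theorem in each half-disc gives $\log|F_k(\lambda)|\le CL|\operatorname{Im}\lambda|/r$ for $|\lambda|\le r/2$. Cauchy's inequality on the circle of radius $r/L$ now yields
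$$k^{1/2}\asymp|F_k'(0)|\le CL/r=Ck^{(1+\beta)/(2s)}.$$
Letting $k\to\infty$ we obtain $s\le1+\beta$. $\square$

### 4.3 The anharmonic oscillator as a Hida distribution

The obstruction in Theorem 9 is the slow decay of $p_{k0}$. For polynomial potentials such matrix elements decay much faster, and the Schwartz triple suffices.

Let $O=\mathbb R^d$ and $a=0$. Let $V$ be a real polynomial of degree $2m\ge4$ with $V\ge c|x|^{2m}-C$. We add a constant so that $V\ge1+c|x|^{2m}$. Let $E_j$ be the spectral projection of $\sqrt H$ onto $[j,j+1)$. Its range is a finite dimensional space of Schwartz functions.

**Lemma 10.** *For each coordinate $x_\nu$ and all $j,l\ge1$, $\ \|E_jx_\nu E_l\|\le C\,l^{1/m}e^{-c|j-l|}$.*

**Proof.** Hölder's inequality gives $\|x_\nu E_l\|\le Cl^{1/m}$. By symmetry it remains to treat large $j-l$.

Call the operators $p_\nu$ and $x^\alpha$, $|\alpha|\le m$, *letters*, and their products *words*. For Schwartz functions
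$$\|Hu\|^2=\tfrac14\|\Delta u\|^2+\|Vu\|^2+\int V|\nabla u|^2-\tfrac12\int(\Delta V)|u|^2 .$$
Since $|\Delta V|\le CV$ and $(u,Vu)\le\|Hu\|^2$, every word $W$ of length two obeys $\|Wu\|\le C\|Hu\|$.

The commutator of two letters is a multiple of a letter, and $H$ is a combination of words of length two. So for a word $W$ of length $k$, $[H,W]$ is a combination of words of length $k+1$ whose coefficients have absolute sum at most $Ck$.

Let $w_k$ be the maximum of $\|WE_l\|$ over the words of length $k$. Then $w_0\le1$, $w_1\le Cl$ and
$$w_{k+2}\le C\big((l+1)^2w_k+k\,w_{k+1}\big).$$
By induction $w_k\le(C(l+k))^k$. Starting from $[H,x_\nu]=-ip_\nu$, we conclude that
$$\|\operatorname{ad}_H^k(x_\nu)E_l\|\le(Ck(l+k))^k,\qquad k\ge1 .$$

If $X=E_jXE_l$ and $j\ge l+2$, then $X=\int_0^\infty e^{-\tau H}[H,X]e^{\tau H}E_l\,d\tau$. Therefore $\|X\|\le\|[H,X]\|/(j(j-l-1))$. Using this $k$ times, with $1\le k\le j-l-1$, gives
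$$\|E_jx_\nu E_l\|\le\Big(\frac{Ck}{j-l-1}\Big)^k .$$
Choose $k=\lfloor(j-l-1)/(eC)\rfloor$. $\square$

**Theorem 11.** *Let $\psi\in G_m(H)$ and $\chi\in L^2(\mathbb R^d)$. For every time interval the Feynman integrand exists in the Hida space $(\mathcal S)'$.*

**Proof.** Put $\Lambda=\sum_jj^{2/m}E_j$, and let $K_b$ be the domain of $e^{b\Lambda}$ with norm $\|e^{b\Lambda}u\|$. Since $\Lambda\le H^{1/m}$, we have $\psi\in K_{b_0}$ for all small $b_0>0$. The operators $e^{-itH}$ are isometries of each $K_b$.

Let $0<b'<b\le b_0\le c/2$, with $c$ from Lemma 10. As $|j^{2/m}-l^{2/m}|\le|j-l|$,
$$\|E_je^{b'\Lambda}x_\nu e^{-b\Lambda}E_l\|\le Ce^{-c|j-l|/2}\,l^{1/m}e^{-(b-b')l^{2/m}}\le C(b-b')^{-1/2}e^{-c|j-l|/2}.$$
By Schur's test, $x_\nu:K_b\to K_{b'}$ has norm at most $C(b-b')^{-1/2}$. Divide $[b',b]$ into $n$ equal steps. Then a product of $n$ coordinates, interleaved with any operators $e^{-itH}$, maps $K_b$ to $K_{b'}$ with norm at most $(Cn/(b-b'))^{n/2}$.

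Now take $z=i$ on the right side of (11). Expand the outer factors in power series and the middle factor in its Dyson series. Each series converges from $K_b$ to $K_{b'}$ for every complex $\xi$. For real $\xi$ it represents the corresponding operator; for the Dyson series this follows from $K_{b'}\subset\operatorname{dom}H$ and the uniqueness in Lemma 6.

Applied to $\psi$, the terms of total degree $n$ in $\xi$ have norm at most
$$C^{n+1}\,\frac{n^{n/2}}{n!}\,\|\xi\|_{C^1(J)}^n .$$
So (10) extends to an entire function on $\mathcal S_{\mathbb C}$ bounded by $C\exp|\xi|_*^2$, and Theorem 1 applies. $\square$

**Note.** The set $G_m(H)$ contains the eigenfunctions of $H$. It also contains the Hermite functions, because $H$ has degree $2m$ in the ladder operators.

## 5 The Feynman integrand for quantum fields

### 5.1 Construction

Let $\nu$ be a probability measure on $\mathcal S'(\mathbb R^{1+d})$. The field $\varphi$ may have finitely many scalar components. We assume the following.

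**(E1)** $\nu$ is invariant under the time translations $\tau_t$ and the time reflection $\Theta$.

**(E2)** $\int\overline{\Theta F}\,F\,d\nu\ge0$ for all $F\in L^2(\nu)$ depending only on positive times.

**(E3)** For some $1<q<\infty$, some continuous norm $|\cdot|_0$ on $\mathcal S(\mathbb R^d)$ and all real $f$,
$$\int e^{\varphi(f)}d\nu\le\exp\int\big(|f(t,\cdot)|_0+|f(t,\cdot)|_0^q\big)\,dt .$$

We extend the norm to complex $h$ so that it dominates $|\operatorname{Re}h|_0$ and $|\operatorname{Im}h|_0$. The axioms of Glimm and Jaffe [GJ87, §6.1] imply (E1)–(E3) with $q=2$.

For $z>0$ put $f^z(t,x)=z^{-1}f(t/z,x)$ and
$$Z(z,f)=\int e^{\varphi(f^z)}d\nu .$$
This is the Laplace transform of the law $\nu_z$ of $\varphi(zt,x)$. For a model with self-interaction $P$, the formal density of $\nu_z$ is
$$\exp\Big(-\int\Big[\frac{(\partial_t\varphi)^2}{2z}+z\Big(\frac{|\nabla\varphi|^2+m_0^2\varphi^2}2+P(\varphi)\Big)\Big]\,dt\,dx\Big).$$
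At $z=i$ this is Feynman's $e^{iS}$.

Let $\|f\|_0$ be the sum of the $L^1$ and $L^q$ norms of $t\mapsto|f(t,\cdot)|_0$. By (E3), $f\mapsto\varphi(f)$ and $f\mapsto e^{\varphi(f)}$ are continuous from this norm into every $L^r(\nu)$, $r<\infty$. Hence these maps and (E3) extend to step functions of $t$ with values in $\mathcal S(\mathbb R^d)$.

Let $\mathcal D$ be the space of positive-time functions lying in all $L^r(\nu)$, $r<\infty$. The form $(F,G)=\int\overline{\Theta F}G\,d\nu$ on $\mathcal D$ defines the Osterwalder–Schrader Hilbert space, with vacuum $\Omega=1$. For complex $h\in\mathcal S(\mathbb R^d)$ and $t\ge0$ set
$$T_h(t)F=e^{\varphi(1_{[0,t]}\otimes h)}\,\tau_tF .$$

**Lemma 12.** *$T_h$ is a strongly continuous semigroup, entire in $h$ on finite dimensional subspaces. It satisfies $T_h(t)^*=T_{\bar h}(t)$ and*
$$\|T_h(t)\|\le e^{t\theta(|h|_0)},\qquad\theta(y)=y+4^{q-1}y^q .$$

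**Proof.** The semigroup law and the formula for the adjoint hold on $\mathcal D$ by (E1). Put $S=T_{\bar h}(t)T_h(t)$. Repeated use of Schwarz's inequality gives
$$\|SF\|\le\|F\|^{1-1/k}\|S^kF\|^{1/k},\qquad k=2^j .$$
The Hilbert space norm is dominated by the $L^2(\nu)$ norm, so by (E3)
$$\|S^kF\|\le\|F\|_{L^4}\,\big\|e^{\varphi(1_{[0,2kt]}\otimes\operatorname{Re}h)}\big\|_{L^4}\le\|F\|_{L^4}\,e^{2kt\theta(|h|_0)}.$$
Let $k\to\infty$ and use $\|T_h(t)F\|^2=(F,SF)$. This gives the bound. Continuity in $t$ and holomorphy in $h$ hold in $L^2(\nu)$ for $F\in\mathcal D$, and they extend by the bound. $\square$

**Lemma 13.** *$Z$ extends to $\operatorname{Re}z>0$ and satisfies Assumptions 1 and 2, with $\psi=1\in\mathbb C$, $B=0$ and $\|f\|_{\mathcal S}=C_q\|f\|_0$.*

**Proof.** **1) A sector estimate.** For $\eta>0$ consider the bounded operators $G_\eta(h)=(1-T_h(\eta))/\eta$. Let $\operatorname{Re}z>0$, $\delta=\frac\pi2-|\arg z|$ and $\rho=4/\delta$. For a unit vector $u$ put
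$$g(\zeta)=\big(u,G_\eta(\operatorname{Re}h+\zeta\operatorname{Im}h)\,u\big),\qquad L=2\theta(2\rho|h|_0).$$
If $\eta L\le2$, Lemma 12 gives $\operatorname{Re}g\ge(1-e^{\eta L/2})/\eta\ge-L$ on the disc $|\zeta|\le\rho$. Moreover $g(0)$ is real.

Thus $g+L$ maps this disc into the closed right half-plane and is real at the centre. By Schwarz's lemma, $g(i)+L$ lies in the sector of half-angle $2\arctan(1/\rho)\le\delta$ about the positive axis. Hence $\operatorname{Re}(z\,g(i))\ge-L\operatorname{Re}z$.

Apply this with $h/z$ in place of $h$, and use $\delta|z|\ge\operatorname{Re}z$. The resulting bound on the numerical range of $zG_\eta(h/z)$ gives, for $\ell\ge0$,
$$\big\|e^{-\ell zG_\eta(h/z)}\big\|\le\exp\Big(C_q\,\ell\,\big(|h|_0+(\operatorname{Re}z)^{1-q}|h|_0^q\big)\Big).\tag{14}$$
This holds for all small $\eta$, locally uniformly in $z$ and $|h|_0$.

**2) Continuation.** Let $f$ be a step function with values $h_1,\dots,h_N$ on consecutive intervals of lengths $\ell_1,\dots,\ell_N$. For $z>0$,
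$$Z(z,f)=\big(\Omega,T_{h_1/z}(z\ell_1)\cdots T_{h_N/z}(z\ell_N)\,\Omega\big).$$
Define $Z_\eta$ by replacing each factor with $e^{-\ell_jzG_\eta(h_j/z)}$. It is holomorphic in $z$ and in the $h_j$.

Hille's formula [Pa83, Th. 1.8.1] states that $e^{-tG_\eta(h)}\to T_h(t)$ strongly as $\eta\to0$. So $Z_\eta\to Z$ for $z>0$. By (14) and Vitali's theorem, $Z_\eta$ converges for $\operatorname{Re}z>0$ to a jointly holomorphic function obeying Assumption 1. Approximating Schwartz functions by step functions in $\|\cdot\|_0$, and using Vitali's theorem again, we obtain the same for $f\in\mathcal S_{\mathbb C}$.

**3) Dilation.** For $z>0$ we have $M_n(z;f_1,\dots,f_n)=\int\prod_j\varphi(f_j^z)\,d\nu$ and $z\partial_zf^z=(D_1f)^z$. This is Assumption 2 for $z>0$. It extends by the identity theorem. $\square$

**Theorem 14.** *Let $\nu$ satisfy* (E1)–(E3)*. Let $\mathcal N$ have index $s$, and let $0\le\beta\le1$ satisfy $2s(1-1/q)\le1+\beta$.*

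1. *The measures $\nu_z$, regarded as elements of $(\mathcal N)^{-\beta}$, extend holomorphically to $\operatorname{Re}z>0$. The Feynman integrand $\mathrm I=\lim_{z\to i}\nu_z$ exists in $(\mathcal N)^{-\beta}$ and is given by the series (6).*
2. *The moments of $\mathrm I$ are tempered distributions. They are Poincaré invariant if $\nu$ is Euclidean invariant.*
3. *Let $\nu^{(j)}$ satisfy* (E1)–(E3) *with the same $q$ and $|\cdot|_0$, and let their moments converge to those of $\nu$. Then $\mathrm I^{(j)}\to\mathrm I$.*

**Proof.** Everything except the invariance follows from Lemma 13, Proposition 4 and Theorem 5.

Translations, spatial orthogonal maps and $\Theta$ preserve $\nu_z$ for $z>0$. Hence they preserve $M_n(z)$ for all $z$. For the boosts put $R_z=zt\,\partial_{x_l}-z^{-1}x_l\,\partial_t$, so that $R_1(f^z)=(R_zf)^z$. Rotation invariance of $\nu$ gives
$$\sum_jM_n(z;\dots,R_zf_j,\dots)=0$$
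for $z>0$, and by continuation also at $z=i$. But $R_i=i(t\partial_{x_l}+x_l\partial_t)$ is a multiple of the generator of a boost. $\square$

**Remarks.**

1. Each term of (6) is a derivative along the real axis. So (6) expresses the Feynman integral as a convergent series computed from the Euclidean measure alone.
2. Suppose $\nu$ satisfies the axioms of [GJ87]. On test functions with ordered, disjoint time supports, $M_n(z)$ is the Osterwalder–Schrader continuation of the Schwinger function, and $M_n(i)$ is the Wightman function with later times to the left. Thus $T\mathrm I$ is the generating functional of the time-ordered functions. For $\beta<1$ its expansion converges for every source in $\mathcal N_{\mathbb C}$.

### 5.2 The models $P(\varphi)_2$ and $\varphi^4_3$

We use the following published facts.

Let $P$ be bounded below, of degree $\kappa\ge4$, and even up to a linear term. The infinite volume $P(\varphi)_2$ measure of [GJ87, Chs. 11, 12] is Euclidean invariant and reflection positive. Its Wick powers of order $1\le j<\kappa$ are local covariant fields with
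$$\int e^{:\varphi^j:(f)}d\nu\le\exp c\big(\|f\|_{L^1}+\|f\|_{L^r}^r\big),\qquad r=\frac\kappa{\kappa-j}.\tag{15}$$
For $F=\prod_j\varphi(f_j)$, with derivative $\delta_gF$ in the direction $g$, it obeys the integration by parts formula
$$\int\Big(\varphi\big((-\Delta+m_0^2)g\big)+{:}P'(\varphi){:}(g)\Big)F\,d\nu=\int\delta_gF\,d\nu .\tag{16}$$

The weakly coupled $\varphi^4_3$ measures of [BFS83] are even, translation invariant, and satisfy (E1) and (E2). Their Schwinger functions are nonnegative and bounded by the sum over pairings of the two-point function $S_2$, which is integrable. Hence $\int e^{\varphi(f)}d\nu\le\exp(\frac12\|S_2\|_{L^1}\|f\|_{L^2}^2)$.

So (E3) holds with $q=\kappa/(\kappa-1)$ in the first case and with $q=2$ in the second. Theorem 14 gives the following.

**Corollary 15.** *The Feynman integrand of $P(\varphi)_2$ is a Hida distribution over every triple of index $s\le\kappa/2$. Over the triples of Example 2 it is Poincaré invariant.*

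*For weakly coupled $\varphi^4_3$, and for every measure satisfying the Glimm–Jaffe axioms, the Feynman integrand lies in $(\mathcal N)^{-(s-1)}$ for $1\le s\le2$. In particular it is a Hida distribution over the triple of Example 3.*

Finally we prove the field theoretic counterpart of Ehrenfest's theorem [W95, §9.4]. By (15) and Hölder's inequality, the law of the pair $(\varphi,{:}P'(\varphi){:})$ satisfies (E1)–(E3) with $q=\kappa$. Lemma 13 and Proposition 4 continue its moments $\langle\cdot\rangle_z$ to $z=i$. Those containing only $\varphi$ become the moments of $\mathrm I$.

**Theorem 16.** *For $g,f_1,\dots,f_n\in\mathcal S(\mathbb R^2)$ and $F=\prod_j\varphi(f_j)$,*
$$\Big\langle\Big(\varphi\big((\partial_t^2-\partial_x^2+m_0^2)g\big)+{:}P'(\varphi){:}(g)\Big)F\Big\rangle_i=-i\,\langle\delta_gF\rangle_i .$$

**Proof.** Let $z>0$. In (16) replace $g$ by $zg^z$ and $f_j$ by $f_j^z$. Since $\langle zg^z,f^z\rangle=\langle g,f\rangle$, we obtain
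$$\Big\langle\Big(\varphi\big((-z^{-1}\partial_t^2-z\partial_x^2+zm_0^2)g\big)+z\,{:}P'(\varphi){:}(g)\Big)F\Big\rangle_z=\langle\delta_gF\rangle_z .$$
Both sides are holomorphic for $\operatorname{Re}z>0$ and continuous at $z=i$. Put $z=i$ and divide by $i$. $\square$

**Remark.** We have not decided whether the $P(\varphi)_2$ integrand also exists over $\mathcal S$, as it does for the oscillators of Theorem 11.
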